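\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gu}{\mathfrak u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A note on Chern flat manifolds with Bismut parallel torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Podest\`a and Zheng which characterizes compact Chern flat manifolds with Bismut parallel torsion (BTP) in terms of reductive complex Lie groups. Both directions come from one criterion: a left-invariant Hermitian metric on a complex Lie group is BTP exactly when the adjoints of the inner derivations are derivations. Reductivity then follows without computation, because derivations preserve the sum of the minimal ideals. We also recover the description of all such metrics, and show that compactness can be weakened to completeness.
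\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hermitian manifold $(M,g,J)$ carries exactly one connection which preserves $g$ and $J$ and has totally skew-symmetric torsion. This is the {\it Bismut connection} $\nabla^b$ (\cite{Bismut}, \cite{Strominger}). When its torsion $T^b$ satisfies $\nabla^bT^b=0$, the metric is called {\it Bismut torsion parallel}, or BTP. We refer to \cite{ZhaoZ22} for the general theory of these metrics.

A compact Hermitian manifold with flat Chern connection is covered by a complex Lie group, as Boothby showed in \cite{Boothby}. Podest\`a and Zheng determined which groups are compatible with the BTP condition. The purpose of this note is to simplify the proof of their result \cite[Theorem 1.2]{PZ}, which is the following

\begin{theorem}[Podest\`a--Zheng]\label{main}
The universal cover of a compact Chern flat {\rm BTP} manifold $(M^n,g)$ is holomorphically isometric to a reductive complex Lie group
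\[
G=\mathbb C^k\times G_1\times\cdots\times G_r
\]
with a left-invariant Hermitian metric. Here the $G_i$ are connected, simply-connected simple complex Lie groups, and all the factors are mutually orthogonal.

Conversely, every group $G$ of this form admits a left-invariant Hermitian metric which is {\rm BTP}.
\end{theorem}

In \cite{PZ} the two halves are proved by separate computations. The first starts from quadratic equations for the components $T^j_{ik}$ of the Chern torsion. A symmetrization taken from \cite{ZhaoZ22} turns these into the identity $\sum_r|T^j_{ir}|^2=\sum_r|T^i_{jr}|^2$, which is then read in a unitary basis adapted to an ideal. The second obtains $\nabla^b$ from the Levi-Civita connection and the differential of the fundamental form, and checks $\nabla^bT^b=0$ case by case along a Cartan decomposition. We know of no other proof of the full statement. For the second half, a verification based on invariance under a compact real form was recently given by Ni \cite{Ni}.

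We deduce both halves from Lemma \ref{criterion}, which says that the BTP condition holds if and only if each adjoint $\ad_x^*$ is a derivation. The second half is then immediate. For the first half, the new step is to consider the {\it socle} of the Lie algebra, that is, the sum of its minimal ideals, instead of an arbitrary ideal. Every derivation preserves the socle, so its orthogonal complement is an ideal. That complement contains no minimal ideal, so it is zero, and the Lie algebra is reductive. Thus the symmetrization and the norm identity drop out of the proof, and no structure theorem on Lie algebras is needed in their place.

Several ingredients come from earlier work. Formula \eqref{conn} for $\nabla^b$ is in \cite{PZ}, where it serves for the existence statement only, and the metrics we use for that statement are the same classical ones. We check the formula through the uniqueness of $\nabla^b$, as Ni \cite{Ni} does for these particular metrics. Lemma \ref{criterion} is an invariant form of the quadratic equations in \cite[\S2]{PZ}. Its proof includes a special case of the observation of Zhao and Zheng \cite{ZhaoZ19} that $T^b$ is $\nabla^b$-parallel if and only if the Chern torsion is. Characteristic ideals have been used in BTP geometry by H.~Wang \cite{Wang} and by Ni \cite{Ni}. They work with the solvable radical of the torsion algebra, assuming constant holomorphic sectional curvature and irreducible holonomy, respectively. Finally, the invariance of the socle is an old device, familiar from the description of characteristically simple finite groups.

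We add two complements, neither of which is needed for Theorem \ref{main}. Let $\gg$ be a simple complex Lie algebra with Cartan--Killing form $B$, and let $\gu$ be a compact real form. The {\it canonical metric} $g_\gu$ is the Hermitian metric which equals $-B$ on $\gu$ and makes $\gu$ orthogonal to $J\gu$.

\begin{proposition}\label{unique}
The left-invariant {\rm BTP} Hermitian metrics on a simple complex Lie group are the positive multiples of the canonical metrics. In particular, any two of them agree up to scaling and an inner automorphism.
\end{proposition}

The last assertion was left open in \cite[Remark 3.5]{PZ}. It can now also be obtained from the classification, due to Barbaro and Pediconi \cite{BP}, of Bismut Ambrose--Singer manifolds with a transitive semisimple group of non-compact type. Here it follows from Lemma \ref{criterion} in a few lines.

\begin{proposition}\label{complete}
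The first part of Theorem \ref{main} holds for every complete Chern flat {\rm BTP} manifold.
\end{proposition}

In \S2 we fix notation and prove the criterion. Theorem \ref{main} is proved in \S3, and the two propositions in \S4.

\section{Preliminaries}

All manifolds are connected. Apart from the correspondence between Lie algebras and simply-connected Lie groups, the proof of Theorem \ref{main} quotes three classical facts. All three are also used in \cite{PZ}, and none of them involves the BTP condition.

\begin{itemize}
\item[(A)] A connection on a Hermitian manifold which preserves $g$ and $J$, and whose torsion is totally skew-symmetric, is the Bismut connection (\cite{Bismut}, \cite{Gaud}).
\item[(B)] The universal cover of a compact Chern flat Hermitian manifold is holomorphically isometric to a complex Lie group with a left-invariant Hermitian metric (\cite{Boothby}).
\item[(C)] A simple complex Lie algebra has a compact real form, that is, a real form on which the Cartan--Killing form is negative definite (\cite[Ch.~III, \S6]{He}).
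\end{itemize}

Let $G$ be a complex Lie group with a left-invariant Hermitian metric $g=\la\,,\ra$. We view its Lie algebra $\gg$ as the space of real left-invariant vector fields, with $J$ acting as multiplication by $\sqrt{-1}$. Ideals, derivations and automorphisms of $\gg$ are always taken over $\mathbb C$. We write $\ad_x^*$ for the adjoint of $\ad_x$ with respect to $\la\,,\ra$. Since $\ad_x$ commutes with $J$ and $J^*=-J$, the map $\ad_x^*$ is complex linear as well.

\begin{lemma}\label{criterion}
The metric $g$ is {\rm BTP} if and only if $\ad_x^*$ is a derivation of $\gg$ for every $x\in\gg$.
\end{lemma}

\begin{proof}
Define a left-invariant connection $\nabla$ by
\begin{equation}\label{conn}
\nabla_xy=(\ad_x-\ad_x^*)\,y,\qquad x,y\in\gg .
\end{equation}
It preserves $g$ and $J$, because $\ad_x-\ad_x^*$ is skew-symmetric and complex linear. Its torsion is $[x,y]-\ad_x^*y+\ad_y^*x$, whose inner product with $z\in\gg$ is
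\[
H(x,y,z)=\la[x,y],z\ra+\la[z,x],y\ra+\la[y,z],x\ra .
\]
This is a $3$-form, so $\nabla=\nabla^b$ by (A). Replacing $x,y$ with $Jx,Jy$ changes the sign of the first term and leaves the other two unchanged. Hence
\[
2\la[x,y],z\ra=H(x,y,z)-H(Jx,Jy,z).
\]
Regard the bracket of $\gg$ as a left-invariant tensor on $G$. Since $g$ and $J$ are parallel, the last two formulas show that $H$ is parallel if and only if this tensor is, that is, if and only if
\[
\nabla_x[y,z]=[\nabla_xy,z]+[y,\nabla_xz],\qquad x,y,z\in\gg .
\]
This says that each $\ad_x-\ad_x^*$ is a derivation. As $\ad_x$ is always a derivation, the lemma follows.
\end{proof}

\section{Compact Chern flat {\rm BTP} manifolds and minimal ideals}

A {\it minimal ideal} is a non-zero ideal which contains no smaller non-zero ideal. For dimension reasons, every non-zero ideal contains a minimal one.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
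By (B), the universal cover of $M$ is a complex Lie group $G$ with a left-invariant Hermitian metric, which is again BTP. By Lemma \ref{criterion}, each $\ad_x^*$ is a derivation of its Lie algebra $\gg$. If $\ad_x^*$ preserves a subspace, then $\ad_x$ preserves its orthogonal complement. Therefore
\begin{equation}\label{perp}
\text{if an ideal $\gh$ is preserved by all derivations, then $\gh^\perp$ is an ideal.}
\end{equation}

Let $\gs$ be the sum of all minimal ideals of $\gg$. If $D$ is a derivation, the automorphisms $e^{tD}$ permute the minimal ideals, so they preserve $\gs$, and hence so does $D$. By \eqref{perp}, $\gs^\perp$ is an ideal. It contains no minimal ideal, since these all lie in $\gs$. Thus $\gs^\perp=0$ and $\gg=\gs$.

Write $\gg$ as a sum of as few minimal ideals as possible. The sum is direct, because a minimal ideal either lies in the sum of the others or meets it trivially. Distinct summands then commute, so an ideal of a summand is an ideal of $\gg$, and each summand is simple or one-dimensional. Collecting the one-dimensional summands, we obtain
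\begin{equation}\label{decom}
\gg=\ga\oplus\gg_1\oplus\cdots\oplus\gg_r,
\end{equation}
with $\ga$ central and each $\gg_i$ simple.

For any derivation $D$ we have $D\gg_i=D[\gg_i,\gg_i]\subseteq[\gg,\gg_i]\subseteq\gg_i$. By \eqref{perp} again, $\gg_i^\perp$ is an ideal, so $[\gg_i,\gg_i^\perp]\subseteq\gg_i\cap\gg_i^\perp=0$. Thus $\gg_i^\perp$ lies in the centralizer of $\gg_i$, which is the sum of the other summands of \eqref{decom}. The two spaces have the same dimension, so they coincide, and \eqref{decom} is orthogonal. Since $G$ is simply-connected and the metric is left-invariant, $G$ is the corresponding orthogonal product $\mathbb C^k\times G_1\times\cdots\times G_r$.

For the converse, let $\gg=\mathbb C^k\oplus\gg_1\oplus\cdots\oplus\gg_r$ with each $\gg_i$ simple. By (C), $\gg$ has a real form $\gu=\mathbb R^k\oplus\gu_1\oplus\cdots\oplus\gu_r$ with an $\ad(\gu)$-invariant inner product: take the Euclidean one on $\mathbb R^k$ and minus the Cartan--Killing form on each $\gu_i$. Extend it to $\gg=\gu\oplus J\gu$ so that $J$ is an isometry and $\gu\perp J\gu$. For $a,b\in\gu$, the map $\ad_a$ is then skew-symmetric and $\ad_{Jb}=J\ad_b$ is symmetric. Hence
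\[
\ad_{a+Jb}^*=\ad_{-a+Jb}
\]
is a derivation, and the metric is BTP by Lemma \ref{criterion}.
\end{proof}

\begin{remark}
Fact {\rm (B)} alone does not give reductivity. The Iwasawa manifold is compact and Chern flat, and its Lie algebra is the complex Heisenberg algebra. There $\gs$ is the center, and $\gs^\perp$ is not an ideal for any Hermitian metric.
\end{remark}

\section{Uniqueness of the metric and the complete case}

For the first complement we use two more standard facts about a simple complex Lie algebra: its derivations are inner, and its compact real forms are conjugate under inner automorphisms (see \cite[Ch.~II, \S6 and Ch.~III, \S7]{He}).

\begin{proof}[{\bf Proof of Proposition \ref{unique}}]
The last paragraph of the proof of Theorem \ref{main} shows that positive multiples of canonical metrics are BTP. Now let $g$ be any left-invariant BTP Hermitian metric. By Lemma \ref{criterion}, for each $x\in\gg$ there is a unique $\sigma(x)\in\gg$ with $\ad_{\sigma(x)}=-\ad_x^*$. The map $A\mapsto-A^*$ is a conjugate-linear involution which preserves brackets, so the same is true of $\sigma$. Its fixed set $\gu$ is therefore a real form. For $0\ne a\in\gu$, the map $\ad_a$ is non-zero and skew-Hermitian, so $B(a,a)<0$. Thus $\gu$ is a compact real form.

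Write $g=g_\gu(P\,\cdot\,,\cdot)$, where $P$ is complex linear, and symmetric and positive with respect to $g_\gu$. Both metrics are $\ad(\gu)$-invariant, so $P$ commutes with $\ad(\gu)$ and hence with $\ad(\gg)$. The eigenspaces of $P$ are then ideals. Since $\gg$ is simple, $P$ is a positive scalar.
\end{proof}

The second complement follows Boothby's argument \cite{Boothby}, with the BTP condition playing the role of compactness. In particular, it proves (B) in the only case that we have used.

\begin{proof}[{\bf Proof of Proposition \ref{complete}}]
We may assume that $M$ is simply-connected. It suffices to show that $M$ is a complex Lie group with a left-invariant metric, since compactness entered \S3 only through (B).

Let $\omega=g(J\cdot,\cdot)$ and let $T$ be the Chern torsion. The standard expressions for the two torsions (see \cite{Gaud}) are
\begin{align*}
g(T^b(X,Y),Z)&=d\omega(JX,JY,JZ),\\
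-2g(T(X,Y),Z)&=d\omega(JX,Y,Z)+d\omega(X,JY,Z).
\end{align*}
So $d\omega$ and $T$ are $\nabla^b$-parallel, and $|T|$ is constant.

Choose a global Chern-parallel unitary frame $e_1,\dots,e_n$ of $T^{1,0}M$. These fields are holomorphic, and so are the functions $C^k_{ij}$ defined by
\[
[e_i,e_j]=-T(e_i,e_j)=\sum_kC^k_{ij}e_k .
\]
Applying $\partial\overline\partial$ to the constant $\sum|C^k_{ij}|^2$ gives $\sum dC^k_{ij}\wedge\overline{dC^k_{ij}}=0$, so every $C^k_{ij}$ is constant. The real Chern-parallel vector fields therefore form a complex Lie algebra $\gg$, with complex structure $J$. They have constant length, so they are complete.

A finite-dimensional Lie algebra of complete vector fields integrates to a right action of the corresponding simply-connected group $G$ (\cite[Ch.~IV]{Palais}). Evaluation $\gg\to T_pM$ is an isomorphism at every point $p$, so all orbits are open, and the action is transitive with discrete stabilizers. An orbit map $G\to M$ is thus a covering, hence a diffeomorphism. It takes left-invariant fields to the parallel ones, so it is holomorphic and pulls $g$ back to a left-invariant metric.
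\end{proof}

\end{document}
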